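\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\corank}{\operatorname{corank}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title[Kummer Surfaces and the Corank One Theorem]
{Kummer Surfaces and the Corank One Theorem \\ for Gaussian Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciliberto, Lopez, and Miranda proved that a general hyperplane section
of a general prime $K3$ surface of genus $g=11$ or $g\geq 13$
has a Gaussian map of corank one.
We give a short proof, which covers every smooth hyperplane section
of the general surface.
We specialize to smooth Kummer surfaces,
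where the necessary computations reduce
to two elementary lemmas on divisors.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section*{Introduction}

Let $L$ be a line bundle on a smooth complex projective variety $Y$.
Its Gaussian map is
\[
\Phi_{Y,L}:\bigwedge^2 H^0(Y,L)\to H^0(Y,\Omega^1_Y\otimes L^2),
\qquad s\wedge s'\mapsto s\,ds'-s'\,ds .
\]
We write $\Phi_C$ for the Gaussian map of the canonical bundle of a curve $C$,
and $\Phi_S$ for that of the hyperplane bundle
of a $K3$ surface $S$ of degree $2g-2$ in $\mathbb P^g$.
Such a surface is {\em prime} of genus $g$ if $\cO_S(1)$ generates $\Pic(S)$.
By a theorem of J. Wahl \cite{wahl} (see also \cite{BM}),
$\Phi_C$ is never surjective for a smooth hyperplane section $C$ of $S$.

C. Ciliberto, A. Lopez, and R. Miranda \cite{CLM1} showed that
if $g=11$ or $g\geq 13$, then the corank of $\Phi_C$ is exactly one
for a general hyperplane section of a general prime $K3$ surface.
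The purpose of this article is to give a simpler proof
of this corank one theorem,
for all of these genera
and for all smooth hyperplane sections of the general surface
(Theorem \ref{corank_one}).
The same method gives their upper bound of two in genus $12$
(Proposition \ref{genus12}).

The original proof degenerates $S$ to two scrolls
and then to a configuration of planes,
and concludes with a computation for graph curves made in \cite{miranda}.
A different strategy, due to L. Ein and reported in \cite{CLM1},
is to work on $S$ and restrict to $C$ at the end;
it was carried out for $g\geq 17$ in \cite{CLM2} and \cite{CLM3}.
We follow this strategy, in a form which needs two facts
about the general $S$:
\begin{itemize}
\item[(A)] $H^1(\Omega^1_S(1))=0$;
\item[(B)] the rank of $\Phi_S$ is at least $\chi(\Omega^1_S(2))=8g-28$.
\end{itemize}

Both facts have been studied before.
A. Beauville \cite[5.2]{beauville} observed that (A) is equivalent
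to the generic finiteness theorem of S. Mori and S. Mukai
(\cite{MM}, \cite{mukai}), and raised the question of a direct proof.
B. Totaro \cite{totaro} proved (A) for all prime surfaces in our range,
using the extension theory of canonical curves
and the reconstruction of a $K3$ surface from a curve;
his paper and \cite{GO} also contain direct arguments for large genus.
Recently J. Mukherjee \cite{mukherjee} obtained
the equivalent statement $h^0(N_S(-1))=g+1$
from the deformation theory of $K3$ carpets.
As for (B), A. Rios Ortiz \cite{rios} derives surjectivity theorems
for $\Phi_S$ from the Bayer--Macr\`\i{} description
of the nef cone of the Hilbert square of $S$.
One can also replace (B) by the formula
$\corank\Phi_C=1+h^1(\Omega^1_S(1))$ of \cite{CDS},
valid for $g\geq 11$ and Clifford index at least three,
which rests on the vanishing theorem of \cite{ABS}
for the square of the ideal of a canonical curve.

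We use none of these results on (A) and (B),
and prove both directly on Kummer surfaces.
The cotangent bundle of a Kummer surface contains
the sum of two copies of a line bundle,
with quotient supported on the sixteen exceptional curves.
This reduces (A) to the vanishing of $H^1$ for a single divisor $D$.
For $g\geq 13$ we will have $D^2=2g-30$,
and the bound on the genus is just the condition $\chi(D)\geq 0$.
For (B) we describe the image of the Gaussian map on the abelian surface
by $40$ linear conditions at the points of order two.
Thus no singular surface or curve has to be smoothed.
Besides Wahl's theorem,
the proof uses only textbook facts on $K3$ and abelian surfaces
and the vanishing theorem for nef and big divisors on a surface.

The tools themselves are not new.
Linear systems of even and odd theta functions on Kummer surfaces
are studied in \cite{bauer} and \cite{GS},
and Kummer surfaces serve as special polarized $K3$ surfaces in \cite{DM}.
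Lemma \ref{cotangent} is a form of the standard description
of differentials on a double cover.
The interpretation of Gaussian maps by means of the diagonal
is Wahl's \cite{wahl2},
and the isogeny in Lemma \ref{two_diagonals}
is the one behind the addition formula for theta functions \cite{mumford}.
What we believe to be new is their application to (A) and (B).

Section \ref{kummer} contains the two lemmas on divisors
and the specialization argument.
We prove (A) in Section \ref{sectionA} and (B) in Section \ref{sectionB},
and pass to the curves in Section \ref{curves}.

\section{Kummer Surfaces and Prime $K3$ Surfaces}
\label{kummer}

\subsection{Symmetric Line Bundles}
\label{symmetric}
Fix $d\geq 1$, and let $A$ be an abelian surface
whose N\'eron--Severi group is generated
by a polarization $\theta$ of type $(1,d)$, so that $\theta^2=2d$.
A very general abelian surface with a polarization of this type will do.
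Let $\sigma:\tilde A\to A$ be the blowup of the sixteen points $a\in A[2]$,
with exceptional curves $e_a$,
and let $\pi:\tilde A\to X$ be the quotient by $-1$.
The Kummer surface $X$ is a smooth $K3$ surface,
and $\pi$ is branched along the disjoint $(-2)$-curves $E_a=\pi(e_a)$.
The odd part of $\pi_*\cO_{\tilde A}$ is a line bundle $\cO_X(-\delta)$
with $2\delta\sim\sum E_a$; hence $\delta\cdot E_a=-1$.

For a divisor $D$ on $X$ define an integer $k(D)$
by the numerical equivalence
$\pi^*D\equiv k(D)\sigma^*\theta-\sum (D\cdot E_a)e_a$.
Then
\begin{equation}
\label{square}
D^2=d\,k(D)^2-\frac12\sum_a (D\cdot E_a)^2,
\qquad \chi(D)=2+\frac12 D^2 .
\end{equation}
We have $k(E_a)=k(\delta)=0$,
and $k\geq 1$ on every irreducible curve other than the $E_a$.
In particular, if $k(D)>0$, then $H^2(D)\cong H^0(-D)^*=0$.

Let $M$ be a symmetric line bundle on $A$,
and let $\iota$ be an involution of $M$ covering $-1$.
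It acts on the fiber at $a\in A[2]$ by a sign $\epsilon_a$;
put $P=\{a:\epsilon_a=-1\}$.
The invariant part of $\pi_*\sigma^*M$ is a line bundle $H$ on $X$
with $\pi^*H=\sigma^*M(-\sum_{a\in P}e_a)$.
Thus $H\cdot E_a$ is $1$ for $a\in P$ and $0$ otherwise,
and $H^0(X,H)$ is the space $H^0(A,M)^+$ of invariant sections.
We will use two choices of $(M,\iota)$.
\begin{itemize}
\item[(I)] If $d$ is even, we may take $M$ of class $\theta$ with $|P|=12$.
\item[(II)] For any $d$, we may take $M$ of class $2\theta$ with $P=A[2]$.
\end{itemize}

To obtain (I), write $A=\mathbb C^2/\Lambda$.
Symmetric bundles of class $\theta$
correspond to semicharacters $\psi:\Lambda\to\{\pm1\}$,
and the involution which is trivial on the fiber at $0$
acts at $\lambda/2$ by $\psi(\lambda)$ \cite[4.6, 4.7]{BL}.
Choose coordinates on $\Lambda$ in which the alternating form of $\theta$
is $p_1\wedge q_1+d\,p_2\wedge q_2$.
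For even $d$ the function $(-1)^{p_1q_1+p_1+q_1}$ is a semicharacter,
and it equals $-1$ on twelve classes modulo $2\Lambda$.
To obtain (II), take the square of any symmetric bundle of class $\theta$,
with the negative of the induced involution.

\subsection{Two Lemmas on Divisors}

\begin{lemma}
\label{k=1}
Suppose that $k(D)=1$ and that $D\cdot E_a\geq 0$ for all $a$.
Then $H^0(D)=0$ or $H^1(D)=0$.
In particular, $H^1(D)=0$ if $D^2\geq -4$.
\end{lemma}

\begin{proof}
Assume that $D$ is effective,
and let $D=D_1+D_2$ with both summands effective and nonzero.
One of them, say $D_2$, has $k=0$, so $D_2=\sum c_aE_a$ with $c_a\geq 0$.
Then $D_1\cdot D_2=D\cdot D_2+2\sum c_a^2>0$.
Thus $D$ is numerically connected,
and so $h^0(\cO_D)=1$ by Ramanujam's lemma \cite[II.12]{BHPV}.
Since $H^1(\cO_X)=0$, this gives $H^1(-D)=0$, and by duality $H^1(D)=0$.
For the last statement, if $H^0(D)=0$ and $D^2\geq -4$,
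then $h^1(D)=-\chi(D)\leq 0$.
\end{proof}

\begin{lemma}
\label{k=2}
Suppose that $D$ is effective, that $k(D)=2$,
and that the numbers $D\cdot E_a$ are equal and nonnegative.
Then $D$ is nef.
\end{lemma}

\begin{proof}
The translations by $A[2]$ act on $X$ and fix the numerical class of $D$.
Let $Z\leq D$ be the sum of the irreducible curves on which $D$ is negative.
No $E_a$ occurs in $Z$, so if $Z\neq 0$ then $k(Z)$ is $1$ or $2$.
On the other hand $\sigma_*\pi^*Z$ is invariant under $A[2]$,
and is therefore the pullback of a divisor under multiplication by $2$.
This pullback multiplies $\theta$ by $4$, so $4$ divides $k(Z)$.
Hence $Z=0$.
\end{proof}

\subsection{Passing to the General Prime Surface}
We recall three standard facts.
For $g\geq 3$, an ample generator of degree $2g-2$
of the Picard group of a $K3$ surface is very ample \cite{SD}.
A $K3$ surface with a primitive line bundle $L$ of positive square
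has arbitrarily small deformations
on which $L$ extends and generates the Picard group;
this follows from the local Torelli theorem \cite[Chapter 6]{huybrechts}.
Finally, the moduli space of primitively polarized $K3$ surfaces
of degree $2g-2$ is irreducible \cite[Corollary 6.4.4]{huybrechts}.
Hence the smooth $K3$ surfaces of degree $2g-2$ spanning $\mathbb P^g$
with primitive hyperplane class
form a dense open subset of one component $\cH_g$ of the Hilbert scheme,
whose very general member is prime.
This is the component considered in \cite{CLM1}
(see Section \ref{component}).

\begin{lemma}
\label{specialize}
Let $L$ be a line bundle on $X$ with $L^2=2g-2\geq 4$,
$k(L)>0$, and $L\cdot E_a=1$ for some $a$.
Let $S$ be general in $\cH_g$. Then
\begin{itemize}
\item[(a)] $h^1(\Omega^1_S(1))\leq h^1(\Omega^1_X\otimes L)$;
\item[(b)] if $H^1(L)=0$, then $\rank\Phi_S\geq\rank\Phi_{X,L}$.
\end{itemize}
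\end{lemma}

\begin{proof}
The bundle $L$ is primitive, since it has degree one on a curve.
Take a small deformation $(X_t,L_t)$ with $\Pic(X_t)=\mathbb ZL_t$.
As $H^2(L)=0$, we have $H^2(L_t)=0$,
so $L_t$ is effective and is the ample generator.
Thus $X_t$ is represented by a point of $\cH_g$.
Inequality (a) holds for $X_t$ by semicontinuity.
If $H^1(L)=0$, all sections of $L$ extend to the nearby fibers.
Linearly independent sections of the form $s\,ds'-s'\,ds$
then remain independent, so (b) holds for $X_t$.
Both inequalities are Zariski open conditions
on the smooth $K3$ surfaces of $\cH_g$, which is irreducible.
\end{proof}

\section{The Twisted Cotangent Bundle}
\label{sectionA}

\begin{theorem}
\label{theoremA}
If $g=11$ or $g\geq 13$, and $S$ is general in $\cH_g$,
then $H^1(\Omega^1_S(1))=0$.
\end{theorem}

The following sequence turns this into a question about one line bundle.

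\begin{lemma}
\label{cotangent}
On the Kummer surface $X$ there is an exact sequence
\[
0\to \cO_X(-\delta)\otimes H^0(\Omega^1_A)\to\Omega^1_X\to
\bigoplus_a\Omega^1_{E_a}\to 0 .
\]
\end{lemma}

\begin{proof}
The product of an odd function and a constant $1$-form is invariant.
This defines the first map away from the $E_a$, where it is an isomorphism.
Near a point of $E_a$ the surface $X$ has coordinates
$w=z_1^2$ and $t=z_2/z_1$,
for suitable linear coordinates $z_1,z_2$ on $A$ centered at $a$.
The sheaf $\cO_X(-\delta)$ is generated by $z_1$, and
\begin{equation}
\label{local}
z_1\,dz_1=\tfrac12\,dw,\qquad z_1\,dz_2=\tfrac12\,t\,dw+w\,dt .
\end{equation}
So the map extends, and its image is generated by $dw$ and $w\,dt$.
This is the kernel of the restriction of forms to $E_a=\{w=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremA}]
Let $L$ be a line bundle on $X$ with $L\cdot E_a\geq 1$ for all $a$,
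and put $D=L-\delta$.
The bundles $\Omega^1_{E_a}\otimes L$ have degree at least $-1$,
and so have no $H^1$.
By Lemma \ref{cotangent},
$H^1(D)=0$ implies $H^1(\Omega^1_X\otimes L)=0$.
It is therefore enough to find such an $L$
which satisfies the hypotheses of Lemma \ref{specialize} and has $H^1(D)=0$.

\medskip
\noindent
{\bf The Case $g\geq 13$.}
Take $d=2g+12$, the bundle $H$ of choice (I),
and $L=H-\sum_{a\notin P}E_a$.
Then $k(L)=k(D)=1$.
On the twelve curves $E_a$ with $a\in P$
the degrees of $L$ and $D$ are $1$ and $2$;
on the other four they are $2$ and $3$.
By (\ref{square}),
\[
L^2=d-14=2g-2,\qquad D^2=d-42=2g-30\geq -4 .
\]
Hence $H^1(D)=0$ by Lemma \ref{k=1}.

\medskip
\noindent
{\bf The Case $g=11$.}
Take $d=7$, and let $L$ be the bundle $H$ of choice (II).
Then $k(L)=k(D)=2$, and $L\cdot E_a=1$, $D\cdot E_a=2$ for all $a$.
By (\ref{square}),
\[
L^2=28-8=20,\qquad D^2=28-32=-4 .
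\]
A divisor of negative square is not nef,
so $H^0(D)=0$ by Lemma \ref{k=2}.
Since $\chi(D)=0$ and $H^2(D)=0$, we get $H^1(D)=0$.
\end{proof}

\section{The Gaussian Map of the Surface}
\label{sectionB}

\begin{theorem}
\label{theoremB}
If $g\geq 8$ and $S$ is general in $\cH_g$,
then $\rank\Phi_S\geq 8g-28$.
\end{theorem}

Throughout this section $d=2g+4$,
and $M$, $\iota$, $H$ are as in choice (I).
Let $\cM=M\boxtimes M$ on $A\times A$,
and let $I_+$ and $I_-$ be the ideal sheaves
of the diagonal $\Delta_+=\{(x,x)\}$
and the antidiagonal $\Delta_-=\{(x,-x)\}$.
We need one vanishing statement.

\begin{lemma}
\label{two_diagonals}
$H^1(A\times A,\,(I_+^2\cap I_-^2)\otimes\cM)=0$.
\end{lemma}

\begin{proof}
The divisor $B=2H+\sum_{a\in P}E_a-3\delta$
has $\pi^*B=\sigma^*M^2(-3\sum e_a)$.
Thus $k(B)=2$, $B\cdot E_a=3$ for all $a$, and $B^2=4d-72>0$.
It is effective by Riemann--Roch, and nef by Lemma \ref{k=2}.
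The canonical divisor of $\tilde A$ is $\sum e_a$,
so the Ramanujam (or Kawamata--Viehweg) vanishing theorem
for the nef and big divisor $\pi^*B$ gives
$H^1(\sigma^*M^2(-2\sum e_a))=0$.
Therefore
\[
H^1(A,\mathcal F)=0,\qquad\text{where }\mathcal F=I_{A[2]}^2\otimes M^2 .
\]

Now consider the isogeny $\mu(u,v)=(u+v,u-v)$ of $A\times A$.
Since $M$ is symmetric,
$\mu^*\cM\cong M^2\boxtimes M^2$ \cite[\S 3]{mumford}.
The map $\mu$ is \'etale,
and the inverse images of $\Delta_+$ and $\Delta_-$
are $A\times A[2]$ and $A[2]\times A$.
Ideals pulled back from different factors have intersection
equal to their product, so
\[
\mu^*\bigl((I_+^2\cap I_-^2)\otimes\cM\bigr)
\cong\mathcal F\boxtimes\mathcal F .
\]
This sheaf has no $H^1$, by the K\"unneth formula.
The Lemma follows,
because the trace makes $\mu^*$ injective on cohomology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremB}]
We have $H^2=d-6=2g-2$, and $H^1(X,H)=0$ by Lemma \ref{k=1}.
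By Lemma \ref{specialize} it suffices to bound the rank of $\Phi_{X,H}$.
Put $W=H^0(A,M)^+=H^0(X,H)$.
The rational map from $A$ to $X$ is generically \'etale,
so $\Phi_{X,H}$ has the same kernel, and the same rank, as the restriction
\[
\Phi:\bigwedge^2W\to U=H^0(\Omega^1_A\otimes M^2)^+
=H^0(\Omega^1_A)\otimes H^0(M^2)^-
\]
of $\Phi_{A,M}$.
Here the signs refer to the involution $\iota\otimes\iota$ of $M^2$,
which is trivial on all sixteen fixed fibers.
By the holomorphic Lefschetz formula,
its trace on the $4d$-dimensional space $H^0(M^2)$ is $16/4=4$.
Hence $\dim U=2(2d-2)$.
We will show that every $\omega\in U$
satisfying $40$ specified linear conditions is in the image of $\Phi$.
This gives
\[
\rank\Phi\geq 4d-44=8g-28 .
\]

\noindent
{\em Reduction to a gluing condition.}
Let $\alpha=1\boxtimes\iota$,
an involution of $\cM$ covering $(x,y)\mapsto(x,-y)$.
Let $\tau$ be $-1$ times the involution of $\cM$
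which exchanges the two factors.
They generate a dihedral group $G$ of order eight,
and $H^0(\cM)^G=\bigwedge^2W$.
Under the identification $I_+\cM/I_+^2\cM=\Omega^1_A\otimes M^2$,
the map $\Phi$ sends an invariant section to its class modulo $I_+^2$.

The stabilizer of $\Delta_+$ in $G$ has index two,
and is generated by $\tau$ and $\iota\boxtimes\iota$.
It fixes every $\omega\in U$:
for $\iota\boxtimes\iota$ this is the definition of $U$,
and for $\tau$ it holds
because the exchange of factors acts by $-1$ on $I_+/I_+^2$.
Since $\alpha$ exchanges $\Delta_+$ and $\Delta_-$,
the pair $(\omega,\alpha\omega)$ is a $G$-invariant section
of the middle term of the exact sequence
\[
0\to\cM/(I_+^2\cap I_-^2)\cM\to\cM/I_+^2\cM\oplus\cM/I_-^2\cM
\to\cM/(I_+^2+I_-^2)\cM\to 0,
\]
in which the last map is the difference. Suppose that
\begin{equation}
\label{gluing}
\omega\equiv\alpha\omega \pmod{I_+^2+I_-^2}.
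\end{equation}
Then the pair is a section of the first term,
and by Lemma \ref{two_diagonals} it lifts to a section of $\cM$.
The average of this lift over $G$ is again a lift.
It is an element of $\bigwedge^2W$ which $\Phi$ maps to $\omega$.

\medskip
\noindent
{\em Counting the conditions.}
The congruence (\ref{gluing}) concerns only
the sixteen points $(a,a)$, $a\in A[2]$, of $\Delta_+\cap\Delta_-$.
Near such a point write $(x,y)=(a+u+v,\,a+u-v)$ with $u,v\in\mathbb C^2$.
Then $I_+=(v_1,v_2)$, $I_-=(u_1,u_2)$, and $\alpha$ exchanges $u$ and $v$.
Choose a local generator $m$ of $M$ at $a$ with $\iota m=\epsilon_am$.
The generator $m\boxtimes m$ of $\cM$ is fixed by $\iota\boxtimes\iota$
and multiplied by $\epsilon_a$ under $\alpha$.
In this trivialization
\[
\omega=f_1(u)v_1+f_2(u)v_2,
\]
and the $f_i$ are odd functions because $\omega\in U$.
Modulo $I_+^2+I_-^2$, therefore,
$\omega$ is a bilinear form $\beta_a(u,v)$,
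and $\alpha\omega$ is $\epsilon_a\beta_a(v,u)$.
So (\ref{gluing}) says that $\beta_a$ is skew at the twelve points of $P$
and symmetric at the other four.
These are $12\cdot 3+4\cdot 1=40$ linear conditions on $\omega$.
\end{proof}

\section{Applications to the Gaussian Maps of Curves}
\label{curves}

\subsection{The Corank One Theorem}

\begin{theorem}
\label{corank_one}
Let $g=11$ or $g\geq 13$, and let $S$ be general in $\cH_g$.
Then $\Phi_C$ has corank exactly one
for every smooth hyperplane section $C$ of $S$.
\end{theorem}

\begin{proof}
As $\cH_g$ is irreducible, $S$ satisfies the conclusions
of both Theorem \ref{theoremA} and Theorem \ref{theoremB}.
Let $\rho:H^0(\Omega^1_S(2))\to H^0(\omega_C^3)$
be the restriction of forms to $C$. From the sequences
\begin{gather*}
0\to\Omega^1_S(1)\to\Omega^1_S(2)\to\Omega^1_S(2)|_C\to 0,\\
0\to\omega_C\to\Omega^1_S(2)|_C\to\omega_C^3\to 0
\end{gather*}
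we get $\dim\ker\rho\leq h^0(\Omega^1_S(1))+g$.
The group $H^2(\Omega^1_S(1))$ is dual to $H^0(T_S(-1))=0$,
so Riemann--Roch gives $h^0(\Omega^1_S(1))=2g-22+h^1(\Omega^1_S(1))$.
Since $\rho(\Phi_S(s\wedge s'))=\Phi_C(s|_C\wedge s'|_C)$,
Theorem \ref{theoremB} yields
\[
\rank\Phi_C\geq (8g-28)-\dim\ker\rho\geq 5g-6-h^1(\Omega^1_S(1)).
\]
But $h^0(\omega_C^3)=5g-5$, and so
\begin{equation}
\label{bound}
\corank\Phi_C\leq 1+h^1(\Omega^1_S(1)).
\end{equation}
By Theorem \ref{theoremA} the corank is at most one.
By Wahl's theorem \cite{wahl} it is not zero.
\end{proof}

\subsection{The Case of Genus Twelve}
The derivation of (\ref{bound}) is valid for all $g\geq 8$.
In genus $12$ it leads to the following bound,
which is known to be attained \cite{CLM1}.

\begin{proposition}
\label{genus12}
If $S$ is general in $\cH_{12}$, then $\corank\Phi_C\leq 2$
for every smooth hyperplane section $C$ of $S$.
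\end{proposition}

\begin{proof}
Take $d=36$, and define $L$ and $D$
as in the case $g\geq 13$ of Theorem \ref{theoremA}.
Then $\chi(\Omega^1_X\otimes L)=2$,
and $H^2(\Omega^1_X\otimes L)=0$ by Lemma \ref{cotangent}.
By (\ref{bound}) and Lemma \ref{specialize},
it suffices to show that $h^0(\Omega^1_X\otimes L)\leq 3$.

Now $\chi(D)=-1$, so $H^0(D)=0$ by Lemma \ref{k=1}.
Hence $H^0(\Omega^1_X\otimes L)$ injects into
$\bigoplus_{a\notin P}H^0(\Omega^1_{E_a}\otimes L)=\mathbb C^4$.
If this map were onto, some section $\omega\neq 0$
would restrict to zero on all the $E_a$ except one, say $E_b$, $b\notin P$.
By Lemma \ref{cotangent}, $\omega\in H^0(D+E_b)\otimes H^0(\Omega^1_A)$.
The divisor $D+E_b$ has square $-2$ and degree $1$ on $E_b$,
so $h^0(D+E_b)=1$ by Lemma \ref{k=1}.
Thus $\omega=f\otimes dz_1$ for some linear coordinate $z_1$,
where $f$ is a rational section of $\cO_X(D)$ with a pole along $E_b$.
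By the first formula of (\ref{local}), $\omega$ has a pole there too,
which is a contradiction.
\end{proof}

\subsection{A Remark on the Component $\cH_g$}
\label{component}
In \cite{CLM1} the component is first defined
as that of the $K3$ surfaces which specialize to a union $R_1\cup R_2$
of two smooth rational normal scrolls,
transverse along a smooth anticanonical curve $E$.
It is then identified with the component of prime surfaces.
For a reader who starts from the first definition,
we check directly that such surfaces have primitive hyperplane class,
and so belong to our $\cH_g$.

Suppose that $\cO(1)$ is divisible by $r$
on the general fiber of a one-parameter degeneration to $R_1\cup R_2$.
After a finite base change we have $\cO(1)\sim rN+cR_1$
on the total space, which is normal,
for a Weil divisor $N$ and an integer $c$.
At a general point of $E$ the total space has an equation $xy=t^n$,
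and the local class group is cyclic of order $n$, generated by $R_1$.
Changing $N$ by a multiple of $R_1$,
we may assume that $N$ is Cartier there; then $c=nc'$.
The divisor $nR_1$ has degree $2$ on a general ruling of $R_2$,
and degree $-2$ on a general ruling of $R_1$.
The rulings are lines, so $1\equiv 2c'\equiv -2c'\pmod r$.
This forces $r=1$.

\end{document}
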